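\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[KMS states at high temperature]{Amenable groups with KMS states at all high temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider KMS spectra of diagonal flows on crossed products $C(X)\rtimes_r G$, that is, the sets of exponents for which a continuous cocycle admits a conformal measure. Christensen and Vaes showed that subexponential growth of $G$ leaves only four possible spectra, whereas for certain amenable groups every closed set containing $0$ occurs. We show that there is a third regime. For each $d\geq2$ and $0<\eta<\log(2d-1)$ we construct a $d$--generated, residually finite, amenable group of exponential growth such that, over any action on a compact metric space, every continuous cocycle bounded by $\eta$ on the generators has a conformal measure. The constant $\log(2d-1)$ is optimal. It follows that for these groups Day's fixed point theorem is stable under perturbation. Finally, we obtain a finitely generated amenable group whose KMS spectra are exactly the closed neighbourhoods of $0$.
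\end{abstract}
\maketitle

\section{Introduction}

One of the basic invariants of a flow on a $C^*$--algebra is its \emph{KMS spectrum}, the set of inverse temperatures $\beta$ at which an equilibrium state exists. In the unital case this set is closed, and by a theorem of Bratteli, Elliott and Herman (\cite{BEH}, see also \cite{Th}) there is in general no other restriction. The picture changes for flows of dynamical origin. If a countable group $G$ acts on a compact metric space $X$, then each continuous cocycle $\Omega:G\times X\to\R$ defines a flow on $C(X)\rtimes_rG$ which fixes $C(X)$ pointwise. Its KMS spectrum $K(\Omega)$ consists of those $\beta$ for which $e^{\beta\Omega}$ is the Radon--Nikodym cocycle of some probability measure on $X$. In particular, $G$ is amenable if and only if $0\in K(\Omega)$ always holds. This leads to the problem of which closed sets a given group can produce.

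Christensen and Vaes (\cite{CV}), extending the case $G=\Z$ due to Christensen and Thomsen (\cite{CT}), proved that for groups of subexponential growth the only possibilities are
\[ \{0\},\quad [0,\infty),\quad(-\infty,0],\quad\R .\]
In the opposite direction, they showed that each closed set containing $0$ occurs for the amenable groups $\Lambda\wr\Z$, where $\Lambda$ is an infinite direct sum of finite groups. These results leave open whether subexponential growth is the only obstruction, that is, whether every amenable group of exponential growth produces all closed sets containing $0$. They do not even decide whether each infinite, finitely generated amenable group produces the set $\{0\}$.

The main purpose of this paper is to show that the answer to both questions is negative. For $d\geq2$ and $0<\eta<\log(2d-1)$ we construct an infinite, residually finite, amenable group $G=\langle s_1,\ldots,s_d\rangle$ such that, for \emph{every} action of $G$ and \emph{every} continuous cocycle (see Theorem \ref{main}),
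\[ |\beta|\cdot\max_{i}\|\Omega(s_i,\cdot)\|_\infty\leq\eta\quad\Longrightarrow\quad\beta\in K(\Omega). \]
No infinite $d$--generated group has this property for $\eta>\log(2d-1)$. The result can also be read as a fixed point theorem. By Day's theorem (\cite{Day}), an amenable group acting linearly on a cone has a non--zero fixed vector, provided that it preserves a compact base. For $\Z$ an arbitrarily small dilation destroys all fixed vectors, and accordingly Monod's fixed point property for cones (\cite{Mo}) assumes a bounded orbit. For our groups it suffices that the generators distort the base by a factor of at most $e^\eta$ (see Corollary \ref{cones}). We then show that the new restriction can be the only one. Namely, for $H=((\Z/2)\wr G)\times G$ we have (see Theorem \ref{spectra})
\[ \{\text{KMS spectra of } H\}=\{\text{closed neighbourhoods of $0$ in }\R\}. \]

In Section 2 we translate the existence of conformal measures into an isoperimetric problem for weighted Cayley graphs, in the spirit of \cite{Ka} and \cite{ET}. Section 3 contains the central estimate. It provides infinite, virtually abelian groups on which all weights with logarithmic slope at most $\eta$ are almost amenable. In such a group the obstruction comes from linear functions on the translation lattice. We choose the translation part of the generators so that each of these functions is square summable along a coset graph, and exponential growth of this graph then makes it negligible. In Section 4 we insert lamplighter groups in order to repeat this step infinitely often, and we pass to the limit. Amenable groups have been obtained before as limits of virtually free groups (\cite{OOS}), by modifications on widely separated scales (\cite{KP}) and from iterated wreath products of alternating groups (\cite{Br}), and our construction borrows from all three schemes. Amenable groups with growth rate close to $2d-1$ were found in \cite{AGG}. The choice of the translation part rests on a Gaussian rearrangement inequality, which is proved in the appendix.

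\section{Crossed products, conformal measures and weighted Cayley graphs}

Let a countable group $\Gamma$ act by homeomorphisms on a non--empty compact metric space $X$, and let $\Omega:\Gamma\times X\to\R$ be continuous with $\Omega(gh,x)=\Omega(g,hx)+\Omega(h,x)$. The associated flow on $C(X)\rtimes_r\Gamma$ fixes $C(X)$ and maps the canonical unitary $U_g$ to $U_ge^{-it\Omega(g,\cdot)}$. A Borel probability measure $\mu$ on $X$ is called \emph{$\beta$--conformal} if
\begin{equation}\label{conformal}
\int\xi(gx)\,e^{\beta\Omega(g,x)}\,d\mu(x)=\int\xi\,d\mu,\quad\text{for all } g\in\Gamma,\ \xi\in C(X).
\end{equation}
The left hand side defines a linear action of $\Gamma$ on measures, so it suffices to check (\ref{conformal}) on generators. The following is a special case of results of Renault and Neshveyev (\cite{Re}, \cite{Ne}). A direct proof is given in \cite[Section 2]{CV}.

\begin{fact}[\textbf{KMS states and conformality}]
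The flow associated with $\Omega$ has a $\beta$--KMS state if and only if there is a $\beta$--conformal measure. The set $K(\Omega)$ of these $\beta$ is closed.
\end{fact}

A \emph{marked group} is a quotient $\Gamma$ of the free group $F_d=\langle s_1,\ldots,s_d\rangle$, and quotients of $\Gamma$ carry the induced marking. We write $S$ for the set of the $2d$ letters $s_i^{\pm1}$, $|g|$ for the word length, and $\dist(g,h):=|hg^{-1}|$. Thus $f:\Gamma\to\R$ is $\eta$--Lipschitz if $|f(sg)-f(g)|\leq\eta$ for all $s\in S$ and $g\in\Gamma$.

\begin{defn}
For a Lipschitz function $f$ on a marked group $\Gamma$ and $0\leq m\in\ell^1(\Gamma)$, put
\[ \Delta(f,m):=\sum_{s\in S}\sum_{g\in\Gamma}\left|m(sg)-e^{f(sg)-f(g)}m(g)\right| . \]
The \emph{defect} $\Delta(f)$ is the infimum of $\Delta(f,m)$ over all probability vectors $m$. We call $\Gamma$ \emph{$(\eta,\eps)$--balanced} if $\Delta(f)<\eps$ for every $\eta$--Lipschitz function $f$.
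\end{defn}

Since $\Delta(f,\cdot)$ is continuous on $\ell^1(\Gamma)$, the infimum may be taken over finitely supported $m$. Hence $\Delta$ is upper semicontinuous with respect to pointwise convergence. It does not change if we translate $f$ on the right or add a constant. The next fact is a version of the weighted F{\o}lner criterion (compare \cite{Ka}, \cite{ET}).

\begin{fact}[\textbf{Defect criterion}]\label{criterion}
If $\inf_{x\in X}\Delta(\beta\Omega(\cdot,x))=0$, then $\beta\in K(\Omega)$. For amenable $\Gamma$ the converse holds as well.
\end{fact}

\begin{proof}
For $x\in X$ and a probability vector $m$, let $\mu:=\sum_gm(g)\delta_{gx}$. Since $\Omega(s,gx)=\Omega(sg,x)-\Omega(g,x)$, for each $s\in S$ the two sides of (\ref{conformal}) differ by at most $\|\xi\|_\infty\Delta(\beta\Omega(\cdot,x),m)$. A weak$^*$ limit gives the first assertion.

Conversely, let $\mu$ be $\beta$--conformal, let $\Phi\subset\Gamma$ be finite, and put $m_x:=e^{\beta\Omega(\cdot,x)}\1_\Phi$. As $\int e^{\beta\Omega(g,x)}d\mu(x)=1$ for each $g$, we have
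\[ \int\|m_x\|_1\,d\mu=|\Phi|\quad\text{and}\quad\int\Delta(\beta\Omega(\cdot,x),m_x)\,d\mu=\sum_{s\in S}|s\Phi\,\triangle\,\Phi| . \]
Now let $\Phi$ run through a F{\o}lner sequence.
\end{proof}

\begin{fact}[\textbf{Realisation}]\label{realisation}
Let $\Gamma$ be amenable, and let $\cF$ be a non--empty family of $\eta$--Lipschitz functions on $\Gamma$. Then there is a free action of\/ $\Gamma$ on a compact metric space and a continuous cocycle $\Omega$, bounded by $\eta$ on $S$, such that
\[ K(\Omega)=\Big\{\beta\in\R \;\Big|\; \inf_{f\in\cF}\Delta(\beta f)=0\Big\}. \]
\end{fact}

\begin{proof}
The $\eta$--Lipschitz functions vanishing at $1$ form a compact metrisable space, on which $\Gamma$ acts by $(gx)(h):=x(hg)-x(g)$, with cocycle $\Omega(g,x):=x(g)$. Let $X$ be the smallest closed invariant set containing all $f-f(1)$, $f\in\cF$. By upper semicontinuity, the infima of $\Delta(\beta\,\cdot)$ over $X$ and over $\cF$ agree. Passing to the product of $X$ with a free compact metric $\Gamma$--space, which exists by \cite{HM}, does not change the set of functions $\Omega(\cdot,x)$. Now apply Fact \ref{criterion}.
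\end{proof}

\begin{fact}[\textbf{Ascent}]\label{ascent}
Let $f$ be Lipschitz, $\theta>0$ and $\Phi\subset\Gamma$. Suppose that each $g\in\Phi$ has a neighbour $g^+\in Sg$ with $f(g^+)\geq f(g)+\theta$. Then each probability vector $m$ satisfies
\[ e^\theta m(\Phi)\leq|S|+\Delta(f,m). \]
If $\Phi=\Gamma$, then $\Delta(f)\geq e^\theta-(|S|-1)$. Moreover, every infinite marked group has a $1$--Lipschitz function satisfying the hypothesis with $\Phi=\Gamma$ and $\theta=1$.
\end{fact}

\begin{proof}
We have $e^\theta m(\Phi)\leq\sum_{g\in\Phi}m(g^+)+\Delta(f,m)$, and $g\mapsto g^+$ is at most $|S|$--to--one. If $\Phi=\Gamma$, then at each point one of the letters increases $f$, so this map is at most $(|S|-1)$--to--one. For the last assertion take a geodesic ray $(g_n)$ and the horofunction $g\mapsto\lim_n(n-\dist(g,g_n))$.
\end{proof}

\begin{fact}[\textbf{Permanence}]\label{permanence}
Let $Q=\Gamma/N$ be a quotient of a marked group $\Gamma$.
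\begin{enumerate}
\item If\/ $\Gamma$ is $(\eta,\eps)$--balanced, then so is $Q$.
\item If $Q$ is $(\eta,\eps)$--balanced and $N$ is locally finite, then $\Gamma$ is $(\eta,\eps)$--balanced.
\item If $Q$ is $(\eta,\eps)$--balanced, then so is the quotient of\/ $\Gamma$ by the normal closure of some finite subset of $N$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), pull back $f$ and push forward $m$. This does not increase $\Delta(f,m)$.

For (2), write $N$ as an increasing union of finite groups $N_n$, and let $f$ be $\eta$--Lipschitz on $\Gamma$. The functions $f_n(g):=\log\sum_{k\in N_n}e^{f(gk)}$ are $\eta$--Lipschitz. Along a subsequence, $f_n-f_n(1)$ converges pointwise to the pull--back of an $\eta$--Lipschitz function $f_\infty$ on $Q$. Choose a probability vector $m$ on $Q$ with finite support $\Phi$ and $\Delta(f_\infty,m)<\eps$, and choose a section $g\mapsto\widetilde g$ of $\Gamma\to Q$. Define a probability vector on $\Gamma$ by
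\[ m_n(\widetilde gk):=m(g)\,e^{f(\widetilde gk)-f_n(\widetilde g)},\quad\text{for } g\in\Phi,\ k\in N_n, \]
and by $0$ elsewhere. For large $n$ we have $s\widetilde gN_n=\widetilde{sg}N_n$ whenever $g\in\Phi$ or $sg\in\Phi$. Summing over cosets of $N_n$ then gives
\begin{equation}\label{lift}
\Delta(f,m_n)=\sum_{s\in S}\sum_{g\in Q}\left|m(sg)-e^{f_n(\widetilde{sg})-f_n(\widetilde g)}m(g)\right| ,
\end{equation}
which tends to $\Delta(f_\infty,m)<\eps$ along the subsequence.

For (3), let $\Gamma_n$ be the quotients belonging to finite sets increasing to $N$. Suppose that each $\Gamma_n$ has an $\eta$--Lipschitz function $f_n$ with $f_n(1)=0$ and $\Delta(f_n)\geq\eps$. A subsequence, viewed on $\Gamma$, converges to the pull--back of an $\eta$--Lipschitz function $f_\infty$ on $Q$. Choose $m$ and a section as before, and let $m_n$ give mass $m(g)$ to the image of $\widetilde g$ in $\Gamma_n$. For large $n$, the number $\Delta(f_n,m_n)$ equals the right hand side of (\ref{lift}), a contradiction.
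\end{proof}

The last fact uses the Schauder--Tychonoff theorem in the way of Furstenberg (\cite{Fu}).

\begin{fact}[\textbf{Equivariant weights}]\label{equivariant}
Let $Q$ be a marked group which is not $(\eta,\eps)$--balanced, and let $T$ be an abelian normal subgroup of finite index. Then there is an $\eta$--Lipschitz function $f$ on $Q$ and a homomorphism $\chi:T\to\R$ such that $f(gk)=f(g)+\chi(k)$ for all $g\in Q$, $k\in T$, and such that every $\psi:Q/T\to(0,\infty)$ satisfies
\begin{equation}\label{test}
\eps\sum_{g\in Q/T}\psi(g)\leq\sum_{s\in S}\sum_{g\in Q/T}\left|\psi(sg)-e^{f(sg)-f(g)}\psi(g)\right| .
\end{equation}
\end{fact}

\begin{proof}
Write $w=e^f$ and $m=w\varphi$. Then $f$ is $\eta$--Lipschitz with $\Delta(f)\geq\eps$ if and only if $w(sg)\leq e^\eta w(g)$ for all $s,g$, and
\[ \sum_{s,g}w(sg)\,|\varphi(sg)-\varphi(g)|\geq\eps\sum_gw(g)\varphi(g) \]
for all finitely supported $\varphi\geq0$. These conditions are linear in $w$. They therefore define a convex cone, invariant under right translations, whose base $\{w(1)=1\}$ is non--empty and compact. For $k\in T$, the map $w\mapsto w(\cdot\,k)/w(k)$ has a fixed point in the base. The eigenvectors of translation by $k$ with the resulting eigenvalue form a closed convex subcone, which is $T$--invariant. Repeating this for finitely many generators of $T$, we obtain $f$ and $\chi$ with $\Delta(f)\geq\eps$.

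Let $\mathcal R$ be a transversal of $T$ in $Q$, and let $(\Phi_n)$ be a F{\o}lner sequence in $T$. For $m_n:=\psi\1_{\mathcal R\Phi_n}$ we have $\eps\|m_n\|_1\leq\Delta(f,m_n)$. Dividing by $|\Phi_n|$ and letting $n\to\infty$ gives (\ref{test}).
\end{proof}

\section{Frames and balanced virtually abelian quotients}

In this section we isolate a structure on a marked group which yields balanced quotients. If $\Gamma$ acts on a set $Y$, then a \emph{cocycle} with values in a group $V$ is a map $c:\Gamma\times Y\to V$ with $c(gh,y)=c(g,hy)c(h,y)$. It defines an action of $\Gamma$ on $Y\times V$ by $g(y,x):=(gy,c(g,y)x)$. If $\Gamma$ is a free product, then the action and the cocycle may be prescribed separately on the factors.

\begin{defn}
Let $\eta>0$. An \emph{$\eta$--frame} for a marked group $\Gamma$ consists of a finite $\Gamma$--set $Y$ with a base point $y_0$, an infinite, finitely generated, residually finite group $U$, and a cocycle
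\[ c:\Gamma\times Y\to V:=U*\langle t\rangle,\qquad\langle t\rangle\cong\Z, \]
with the following properties. Here $x\mapsto\bar x$ is the retraction $V\to U$ with $\bar t=1$, and $\bar c$ is the resulting cocycle with values in $U$.
\begin{itemize}
\item[(F1)] $\Gamma$ acts transitively on $Y\times V$.
\item[(F2)] For distinct $y,y'\in Y$ there is $g\in\Gamma$ fixing $y$ and $y'$ such that exactly one of $\bar c(g,y)$ and $\bar c(g,y')$ has finite order.
\item[(F3)] There is $\gamma>\eta$ such that $|U(r)|\geq e^{\gamma r}$ for infinitely many $r\in\N$, where
\[ U(r):=U\cap\{c(g,y_0)\mid gy_0=y_0,\ |g|\leq r\}. \]
\end{itemize}
\end{defn}

Note that if (F2) holds for a pair $(y,y')$, then by conjugation it holds for all pairs $(hy,hy')$.

\begin{lem}\label{start}
For $d\geq2$ and $0<\eta<\log(2d-1)$, the free group $F_d$ has an $\eta$--frame.
\end{lem}

\begin{proof}
At least $(2d-1)^{M-3}$ reduced words of length $M\geq3$ begin and end with $s_2$. For large $M$ we can therefore find a set $\mathcal A$ of such words, all with the same exponent sum in $s_1$, for which $|\mathcal A|>e^{\eta M}$.

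Let $Y:=\Z/(4M+2)$ and $y_0:=2M+1$. Let $s_1$ act by $y\mapsto y+1$, and let the other generators act trivially. Let $V$ be free on symbols $\tau$ and $x_{i,y}$, where $2\leq i\leq d$ and $y\in Y$. We put $t:=x_{2,0}$, and we let $U$ be generated by the remaining symbols. Define $c(s_i,y):=x_{i,y}$ for $i\geq2$, $c(s_1,-1):=\tau$, and $c(s_1,y):=1$ for $y\neq-1$. Then $c(\cdot,y_0)$ maps a Schreier basis of the stabiliser of $y_0$ to a basis of $V$, and so it is an isomorphism between these groups. This gives (F1). For (F2) we may assume $y=0$, and then $g=s_2$ works.

Let $w^*$ be obtained from a word $w$ by interchanging $s_1$ and $s_1^{-1}$. The products $w_1w_2^*\cdots w_{2i-1}w_{2i}^*$ with $w_j\in\mathcal A$ are reduced and distinct. Each of them traces a closed path at $y_0$ which stays within distance $2M$ of $y_0$, and hence avoids $0$. Thus $|U(2Mi)|\geq|\mathcal A|^{2i}$, which gives (F3).
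\end{proof}

For the rest of this section we fix an $\eta$--frame for $\Gamma$. We measure length in $V$ with respect to $t$ and a finite generating set of $U$. Permutations act on functions by $(\omega v)(w):=v(\omega^{-1}w)$, and $\langle\cdot,\cdot\rangle$ is the standard inner product.

Let $R\in\N$, and let $J$ be the ball of radius $R$ in $U$. Choose a finite quotient $P$ of $U$ into which $J$ injects, with $|P|\geq R$ and so large that Proposition \ref{gauss} applies. Let $U$ act on $W:=P\sqcup\{*\}$ by left multiplication on $P$, fixing $*$. Proposition \ref{gauss} provides $v:W\to\Z$, vanishing on $J\cup\{*\}$, whose values have sum $0$ and greatest common divisor $1$, such that
\begin{equation}\label{bessel}
\sum_{x\in J}\langle u,xv\rangle^2\leq K^2\max_{\omega\in\Alt(W)}\langle u,\omega v\rangle^2,\quad\text{for all }u\in\R^W .
\end{equation}
Here $K$ is an absolute constant. We extend the action to $\pi:V\to\Sym(W)$ by letting $t$ act as the transposition of $*$ and $1\in P$. The conjugates of $\pi(t)$ generate $\Sym(W)$, so $\pi$ is onto. For $x\in J$ the function $xv$ vanishes at $*$ and at $1$, and is therefore fixed by $t$. By induction on the length,
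\begin{equation}\label{forget}
\pi(x)v=\pi(\bar x)v,\quad\text{for all } x\in V \text{ with }|x|\leq R .
\end{equation}
Define a cocycle $\alpha:V\times W\to\Z$ by $\alpha(x,\cdot):=0$ for $x\in U$, and $\alpha(t,\cdot):=v$. Then $\alpha(t^i,\cdot)=iv$. By the cocycle identity, $\alpha(x,\cdot)$ is a sum of at most $|x|$ terms $\pm\pi(x')v$, where the signs and the elements $x'\in V$ depend only on a word for $x$. In particular, the values of $\alpha(x,\cdot)$ have sum $0$.

Now $\Gamma$ acts transitively on $Z:=Y\times W$, with an integer cocycle $a$, by
\[ g(y,w):=\big(gy,\pi(c(g,y))w\big),\qquad a(g,(y,w)):=\alpha(c(g,y),w). \]
Let $Q_R$ be the image of $\Gamma$ in the group of permutations of $Z\times\Z$, and let $T$ be the kernel of the action of $Q_R$ on $Z$. Then $T$ has finite index in $Q_R$, and $k\mapsto a(k,\cdot)$ embeds $T$ in $\Z^Z$. Finally, let $\Gamma_Y$ be the kernel of the action of $\Gamma$ on $Y$. By (F1), for each $y$ we can fix $g_y\in\Gamma_Y$, independent of $R$, with $c(g_y,y)=t^{|Y|!}$.

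\begin{lem}\label{independent}
For all sufficiently large $R$ the following holds.
\begin{enumerate}
\item The image of\/ $\Gamma_Y$ in $\Sym(W)^Y$ contains $\Alt(W)^Y$.
\item For distinct $z,z'\in Z$ there is $k\in T$ with $a(k,z)=0\neq a(k,z')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the image in (1). By (F1), $c(\Gamma_Y,y)$ is a normal subgroup of $V$ of index at most $|Y|!$. Hence for large $R$ the group $[H,H]$ projects onto $\Alt(W)$ in each coordinate. A subdirect product of non--abelian finite simple groups is either the full product, or two of its coordinates are linked by an isomorphism (see \cite[p.~328]{Sc}). Suppose that the second case occurs, for coordinates $y\neq y'$. Since $|W|\geq7$, there is $\omega\in\Sym(W)$ with $h_{y'}=\omega h_y\omega^{-1}$ for all $h\in[H,H]$. As $H$ normalises $[H,H]$ and $\Alt(W)$ has trivial centraliser, the same identity holds for all $h\in H$.

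Taking a power of the element in (F2), and exchanging $y$ and $y'$ if necessary, we find $g\in\Gamma_Y$, independent of $R$, with $\bar c(g,y)=1\neq\bar c(g,y')$. For each $x\in V$, the permutations $\pi(x)$ and $\pi(\bar x)$ differ in at most $2|x|$ points. Thus, as $R\to\infty$, the permutation $\pi(c(g,y))$ moves boundedly many points, while $\pi(c(g,y'))$ fixes boundedly many points. They are then not conjugate, and (1) follows.

For (2), let $z'=(y,w)$. The rational span of $\{a(k,\cdot)\mid k\in T\}$ is invariant under $\Gamma$. Using a power of $g_y$, we see that it contains a function whose restriction to $\{y\}\times W$ is $v$, and whose restriction to each other fibre has sum $0$. Averaging over $\Alt(W)^{Y\setminus\{y\}}$ makes these other restrictions vanish. Now $v$ has both zero and non--zero values, and $\Alt(W)$ is doubly transitive. Hence some rearrangement vanishes at $z$ but not at $z'$, and it remains to clear denominators.
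\end{proof}

The following is the main result of this section.

\begin{thm}\label{balanced}
For each $\eps>0$, the group $Q_R$ is $(\eta,\eps)$--balanced for all sufficiently large $R$.
\end{thm}

\begin{proof}
Suppose that $Q=Q_R$ fails to be $(\eta,\eps)$--balanced for arbitrarily large $R$. Below, $R$ always denotes such a value, large enough for Lemma \ref{independent}. The constants $C,C_1,C_2$ depend only on $\eta$ and the frame, and $C$ may change from line to line.

Take $f$ and $\chi$ from Fact \ref{equivariant}. Since $T$ embeds in $\Z^Z$, there is $u\in\R^Z$ such that
\[ \ell(g):=\sum_{z\in Z}u(z)\,a(g,z) \]
agrees with $\chi$ on $T$. We have $\ell(gk)=\ell(g)+\chi(k)$ for $k\in T$, so that
\[ \psi:=e^{f-\ell} \]
is a function on the finite group $Q/T$. We will contradict (\ref{test}) by showing that the increments of $\ell$ are small on average with respect to $\psi$.

Write $u_y:=u(y,\cdot)$, and define $q:Q/T\to\R$ by $q(g):=\langle(gu)_{y_0},v\rangle$. The cocycle identity gives
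\begin{equation}\label{increment}
\ell(hg)-\ell(g)=\sum_{y\in Y}\big\langle(gu)_y,\alpha(c(h,y),\cdot)\big\rangle .
\end{equation}
Also, $(hgu)_{hy}=\pi(c(h,y))(gu)_y$, and hence
\begin{equation}\label{charge}
q(hg)=\langle(gu)_y,\pi(x)v\rangle,\quad\text{where }(y,x):=h^{-1}(y_0,1)\in Y\times V .
\end{equation}
By (F1), every point $(y,x)$ occurs here for some $h\in\Gamma$. In view of the description of $\alpha$, there is thus a finite set $\Xi\subset\Gamma$, independent of $R$, such that
\begin{equation}\label{local}
|\ell(sg)-\ell(g)|\leq C_1\sum_{h\in\Xi}|q(hg)|,\quad\text{for all }s\in S,\ g\in Q .
\end{equation}

\emph{Step 1: a uniform bound.} Fix $y\in Y$, let $N$ be the order of $g_y$ as a permutation of $Z$, and put $k:=g_y^N$. Since $\psi(kg)=\psi(g)$, the increments of $\ell$ and $f$ along $k$ agree. So (\ref{increment}) gives, for all $g\in Q$,
\[ \Big|N\,|Y|!\,\langle(gu)_y,v\rangle+\sum_{y'\neq y}\big\langle(gu)_{y'},\alpha(c(k,y'),\cdot)\big\rangle\Big|\leq\eta N|g_y| . \]
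By Lemma \ref{independent} (1), this remains true if we apply arbitrary even permutations to the components of $gu$. Averaging over these permutations in the coordinates $y'\neq y$ removes the sum, since each $\alpha(c(k,y'),\cdot)$ is orthogonal to the constants. After dividing by $N$ we obtain
\begin{equation}\label{sup}
|\langle(gu)_y,\omega v\rangle|\leq C,\quad\text{for all }g\in Q,\ y\in Y,\ \omega\in\Alt(W).
\end{equation}

\emph{Step 2: square summability.} Let $r\in\N$ and $R\geq2r\max_{s,y}|c(s,y)|$. Consider the action of $\Gamma$ on $Y\times U$ given by $\bar c$, and put $o:=(y_0,1)\in Y\times U$. Let $\Phi\subset\Gamma$ be any set of elements of length at most $2r$ such that the points $h^{-1}o$, $h\in\Phi$, are distinct. Combining (\ref{charge}), (\ref{forget}), (\ref{bessel}) and (\ref{sup}), we get
\begin{equation}\label{square}
\sum_{h\in\Phi}q(hg)^2\leq\sum_{y\in Y}\sum_{x\in J}\langle(gu)_y,xv\rangle^2\leq C_2,\quad\text{for all }g\in Q .
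\end{equation}
In particular $|q|\leq C$, and by (\ref{local}) the functions $\ell$ and $\log\psi$ are $C$--Lipschitz.

\emph{Step 3: spreading the mass.} Put $\gamma':=(\gamma-\eta)/2$. Each of the homomorphisms $\bar c(\cdot,y):\Gamma_Y\to U$ has infinite image. By B.~H.~Neumann's lemma, a group is not covered by finitely many cosets of subgroups of infinite index. Hence there are arbitrarily large finite sets $D\subset\Gamma_Y$ on which all these homomorphisms are injective. Fix such a set, independent of $r$ and $R$, with
\[ C_1\,|\Xi|\,(C_2/|D|)^{1/2}\leq\gamma' . \]
For each $\xi\in Y\times U$, the points $b^{-1}\xi$ with $b\in D$ are distinct.

Let $r$ satisfy $|U(r)|\geq e^{\gamma r}$, as well as $r\geq|h|+|b|$ for all $h\in\Xi\cup\{1\}$ and $b\in D$. Let $R$ be as in Step 2. Choose a set $E\subset\Gamma$ of elements of length at most $r$ fixing $y_0$, which $c(\cdot,y_0)$ maps bijectively onto $U(r)$.

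Let $k\in E$, and let $1=k_0,k_1,\ldots,k_j=k$ be a path of length $j\leq r$ in the Cayley graph. For fixed $h\in\Xi$ and $i<j$, the estimate (\ref{square}) applies to $\Phi=hk_iD$. By (\ref{local}) and the Cauchy--Schwarz inequality,
\[ \frac1{|D|}\sum_{b\in D}|\ell(kbg)-\ell(bg)|\leq C_1\sum_{i<j}\sum_{h\in\Xi}\frac1{|D|}\sum_{b\in D}|q(hk_ibg)|\leq\gamma'r . \]
So for some $b\in D$ the increment of $\ell$ is at most $\gamma'r$ in modulus, while that of $f$ is at most $\eta r$. Since $\psi(bg)\geq C^{-1}\psi(g)$, it follows that
\[ \sum_{b\in D}\psi(kbg)\geq C^{-1}e^{-(\eta+\gamma')r}\psi(g) . \]
We multiply by $q(g)^2$, sum over $k\in E$ and $g\in Q/T$, and change variables. This gives
\[ C^{-1}e^{\gamma'r}\sum_{g\in Q/T}\psi(g)q(g)^2\leq\sum_{g\in Q/T}\psi(g)\sum_{b\in D}\sum_{k\in E}q(b^{-1}k^{-1}g)^2 . \]
For fixed $b$, the points $kbo=(y_0,c(k,y_0)\bar c(b,y_0))$ with $k\in E$ are distinct. By (\ref{square}), the innermost sum is therefore at most $C_2$. Thus
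\begin{equation}\label{small}
\sum_{g\in Q/T}\psi(g)q(g)^2\leq Ce^{-\gamma'r}\sum_{g\in Q/T}\psi(g) .
\end{equation}

\emph{Step 4: conclusion.} Using (\ref{local}) and the Lipschitz bounds for $\ell$ and $\log\psi$, we have
\[ \left|\psi(sg)-e^{f(sg)-f(g)}\psi(g)\right|=\psi(sg)\left|1-e^{\ell(sg)-\ell(g)}\right|\leq C\sum_{h\in\Xi}\psi(hg)|q(hg)| . \]
Insert this into (\ref{test}), and apply the Cauchy--Schwarz inequality and (\ref{small}). The result is $\eps\leq Ce^{-\gamma'r/2}$. By (F3), $r$ can be taken arbitrarily large, which is a contradiction.
\end{proof}

\section{KMS spectra for limits of groups with frames}

The groups $Q_R$ are virtually abelian, and so they have no frames themselves. The next proposition shows that a frame can be recovered, with the same $\eta$, on a group lying between $\Gamma$ and $Q_R$.

\begin{prop}\label{renewal}
Let $\Gamma$ have an $\eta$--frame on a set $Y$, and let $\eps>0$. Then $\Gamma$ has an $(\eta,\eps)$--balanced quotient $\Gamma'$ with an $\eta$--frame on a set $Y'$, such that $|Y'|>|Y|$ and $Y'$ maps $\Gamma$--equivariantly onto $Y$.
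\end{prop}

\begin{proof}
Fix $R$ so large that Lemma \ref{independent} and Theorem \ref{balanced} apply, and keep the notation of Section 3. Put $z_0:=(y_0,*)$.

\emph{Step 1: adding lamps.} For a finite quotient $\rho:U\to A$ and an infinite cyclic group $\langle\sigma\rangle$, define a cocycle $\lambda:V\times W\to A*\langle\sigma\rangle$ by $\lambda(t,w):=\sigma^{v(w)}$ for $w\in W$, and
\[ \lambda(x,*):=\rho(x),\quad\lambda(x,w):=1,\quad\text{for }x\in U,\ w\in P . \]
Then $\Lambda(g,(y,w)):=\lambda(c(g,y),w)$ is a cocycle on $\Gamma\times Z$, whose exponent sum in $\sigma$ is $a$.

If $x\in U$ has image $w\neq1$ in $P$, then $(xt)^{-1}t(xt)$ fixes $*$, and its cocycle at $*$ is $\sigma^{v(w)}$. The values of $v$ have greatest common divisor $1$. By (F1), there is hence $g_\sigma\in\Gamma$, independent of $\rho$, which fixes $z_0$ and satisfies $\Lambda(g_\sigma,z_0)=\sigma$. Since $U$ fixes $*$, it also follows that $\Gamma$ acts transitively on $Z\times(A*\langle\sigma\rangle)$. Using (F3), choose $M$ with
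\begin{equation}\label{choiceM}
|U(M)|\geq e^{\gamma M}\quad\text{and}\quad\gamma M>\eta\,(M+|g_\sigma|).
\end{equation}
Then fix $\rho$, injective on $U(M)$ and with $|A|\geq3$.

For $p\in\N$, let $L_p$ be the quotient of $A*\langle\sigma\rangle$ by the relations saying that $A$ commutes with $\sigma^{-i}A\sigma^i$ for $1\leq i\leq p$. The direct limit of these groups is $A\wr\Z$. Let $\widetilde Q$ be the group of permutations which $\Gamma$ induces on $Z\times(A\wr\Z)$. The kernel of $\widetilde Q\to Q_R$ embeds in $(\bigoplus_\Z A)^Z$, and so it is locally finite. By Fact \ref{permanence} (2) and (3), there are finitely many elements of the kernel of $\Gamma\to\widetilde Q$ such that the quotient $\Gamma'$ by their normal closure is $(\eta,\eps)$--balanced.

Let $\Lambda_p$ be the image of $\Lambda$ in $L_p$. We fix $p$ so large that the following two statements hold.
\begin{itemize}
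\item[(a)] $\Lambda_p$ descends to a cocycle on $\Gamma'\times Z$.
\item[(b)] For distinct $z,z'\in Z$ there is $g$ fixing $z$ and $z'$ with $\Lambda_p(g,z)=1$ and $a(g,z')\neq0$.
\end{itemize}
Both require only finitely many relations of $A\wr\Z$. For (b), take a power of a lift of the element in Lemma \ref{independent} (2), noting that elements of $A\wr\Z$ with exponent sum $0$ have finite order.

\emph{Step 2: an action of $L_p$.} Let $k\in\N$, to be chosen at the end, and put
\[ n:=k+p+1,\quad\Sigma:=\{0,\ldots,n-1\}\times A,\quad U':=A^k*\langle\tau_0\rangle*\langle\tau_1\rangle,\quad V':=U'*\langle t'\rangle, \]
where $\tau_0,\tau_1,t'$ have infinite order. The group $U'$ is infinite, finitely generated and residually finite. Fix distinct $e_0,e_1\in A\setminus\{1\}$, and define $\kappa:A\to V'$ by
\[ \kappa(1):=\tau_1,\qquad\kappa(e_0):=\tau_0t',\qquad\kappa(e):=\tau_0\ \text{ otherwise}. \]
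For $b\in A$, let $b_{(j)}\in A^k$ be $b$ placed in coordinate $j$. We let $A*\langle\sigma\rangle$ act on $\Sigma\times V'$ by
\[ \sigma(j,e,x):=\begin{cases}(j+1,e,x),&j<n-1,\\(0,e,\kappa(e)x),&j=n-1,\end{cases}
\qquad b(j,e,x):=\begin{cases}(0,be,x),&j=0,\\(j,e,b_{(j)}x),&1\leq j\leq k,\\(j,e,x),&j>k.\end{cases} \]
For $b,b'\in A$ and $i\geq1$, both $b$ and $\sigma^{-i}b'\sigma^i$ preserve the set of points with first coordinate $j$. They commute on this set if
\begin{equation}\label{commute}
j+i\leq n-1\quad\text{or}\quad j>k .
\end{equation}
Indeed, in the first case they act on $(e,x)$ as $b$ does at position $j$ and as $b'$ does at position $j+i$, and operations at different positions commute. In the second case $b$ acts trivially. If $i\leq p$, then (\ref{commute}) holds for every $j$. We hence have an action of $L_p$, given by a cocycle $\nu:L_p\times\Sigma\to V'$.

This action is transitive on $\Sigma\times V'$. Namely, it is transitive on $\Sigma$, and at $\xi_0:=(0,e_1)$ the elements $\sigma^{-j}b\sigma^j$, $1\leq j\leq k$, and $b^{-1}\sigma^nb$ of the stabiliser have cocycles $b_{(j)}$ and $\kappa(be_1)$, which generate $V'$.

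\emph{Step 3: the new frame.} Let $Y':=Z\times\Sigma$, with base point $(z_0,\xi_0)$, and put for $g\in\Gamma'$
\[ g(z,\xi):=(gz,\Lambda_p(g,z)\xi),\qquad c'(g,(z,\xi)):=\nu(\Lambda_p(g,z),\xi). \]
Since $\Gamma'$ is transitive on $Z\times L_p$, the stabiliser of each $z$ is mapped onto $L_p$ by $\Lambda_p(\cdot,z)$. Together with Step 2, this gives (F1).

For (F2), consider distinct points $(z,\xi)$ and $(z',\xi')$. If $z\neq z'$, let $g$ be a power of the element in (b) which acts trivially on $Y'$. Then $c'(g,(z,\xi))=1$. The total exponent sum of $\tau_0$ and $\tau_1$ in $\bar c'(g,(z',\xi'))$ is $a(g,z')/n\neq0$, so this element has infinite order.

If $z=z'$, it suffices to verify (F2) for the cocycle $\nu$, and by transitivity we may assume $\xi=(k,1)$. Write $\xi'=(j,e')$, and choose $b\in A$ with $b\neq1$ and $be'\neq1$. Put
\[ \widehat b:=\sigma^{-(p+1)}b\,\sigma^{p+1}\quad\text{and}\quad h:=b^{-1}\widehat b^{\,-1}b\,\widehat b . \]
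The element $\widehat b$ maps $(k,e)$ to $(k,be)$, with cocycle $x_e:=\kappa(be)^{-1}\kappa(e)$. Hence $h$ fixes $(k,e)$, with cocycle $b_{(k)}^{-1}x_e^{-1}b_{(k)}x_e$. As $\bar x_1=\tau_0^{-1}\tau_1$, the element $\bar\nu(h,\xi)$ has infinite order. If $j=k$, then $e'\neq1$, so that $\bar x_{e'}=1$ and $\bar\nu(h,\xi')=1$. If $j\neq k$, then (\ref{commute}) holds with $i=p+1$, so $h$ fixes $\xi'$ with trivial cocycle. This proves (F2).

For (F3), let $b_1,\ldots,b_k\in\rho(U(M))$. The element $\sigma^{p+1}b_k\sigma b_{k-1}\cdots\sigma b_1\sigma$ fixes $\xi_0$, with cocycle $\tau_0\cdot(b_1,\ldots,b_k)\in U'$. It equals $\Lambda_p(g,z_0)$ for some $g$ fixing $z_0$ with
\[ |g|\leq r_0:=kM+n|g_\sigma| . \]
By the normal form in free products, the elements of $\tau_0A^k$ generate a free semigroup. Hence $|U'(ir_0)|\geq e^{\gamma Mki}$ for all $i\in\N$. As $k\to\infty$, the ratio $\gamma Mk/r_0$ tends to $\gamma M/(M+|g_\sigma|)$. By (\ref{choiceM}), it exceeds $\eta$ for large $k$.
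\end{proof}

\begin{thm}\label{main}
Let $d\geq2$ and $0<\eta<\log(2d-1)$. There exists a residually finite amenable group $G=\langle s_1,\ldots,s_d\rangle$ of exponential growth with the following property. For each action of $G$ on a compact metric space $X$, and each continuous cocycle $\Omega$ such that
\[ |\Omega(s_i,x)|\leq\eta,\quad\text{for all } 1\leq i\leq d,\ x\in X, \]
we have $[-1,1]\subset K(\Omega)$. In particular, every KMS spectrum of $G$ is a neighbourhood of\/ $0$.

If $\eta>\log(2d-1)$, then no infinite group with $d$ generators has this property.
\end{thm}

\begin{proof}
Starting from Lemma \ref{start} and iterating Proposition \ref{renewal}, we obtain successive quotients $F_d\to\Gamma_1\to\Gamma_2\to\cdots$ such that $\Gamma_i$ is $(\eta,1/i)$--balanced and acts transitively on a finite set $Y_i$. Here $|Y_i|\to\infty$, and $Y_{i+1}$ maps equivariantly onto $Y_i$. Let $G$ be the image of $F_d$ in $\prod_j\Sym(Y_j)$. This group is infinite and residually finite.

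The action of $F_d$ on $Y_j$ factors through $\Gamma_i$ for all $i$ and $j$. For $j\geq i$ this holds since $\Gamma_j$ is a quotient of $\Gamma_i$, and for $j<i$ it holds since $Y_j$ is a factor of $Y_i$. Thus $G$ is a quotient of every $\Gamma_i$, and Fact \ref{permanence} (1) gives
\[ \Delta(f)=0,\quad\text{for every $\eta$--Lipschitz function $f$ on $G$}. \]
For $f=0$ this is Reiter's condition, so $G$ is amenable. For $\Omega$ as in the statement and $|\beta|\leq1$, the functions $\beta\Omega(\cdot,x)$ are $\eta$--Lipschitz. Hence $\beta\in K(\Omega)$ by Fact \ref{criterion}.

Finally, let $\Gamma$ be any infinite amenable group with $d$ generators. Applying Fact \ref{realisation} to the horofunction from Fact \ref{ascent}, we get a cocycle, bounded by $1$ on $S$, whose KMS spectrum is contained in $(-\infty,\log(2d-1)]$. Scaling it by $\eta$ proves the last assertion for amenable groups, and for non--amenable groups the property already fails for $\Omega=0$. For $\Gamma=G$ the spectrum just found is a neighbourhood of $0$ which is bounded above. By \cite[Theorem A]{CV}, quoted in the introduction, $G$ has exponential growth.
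\end{proof}

\begin{cor}\label{cones}
Let the group $G$ of Theorem \ref{main} act by continuous linear maps on a Hausdorff locally convex space, preserving a convex cone $\mathcal C$. Let $\varphi$ be a continuous linear functional, positive on $\mathcal C\setminus\{0\}$, such that $X:=\mathcal C\cap\{\varphi=1\}$ is non--empty, compact and metrisable. If $\varphi(sx)\leq e^\eta\varphi(x)$ for all $s\in S$ and $x\in\mathcal C$, then $G$ fixes a point of $X$.
\end{cor}

\begin{proof}
The group acts on $X$ by $g\star x:=gx/\varphi(gx)$, and $\Omega(g,x):=\log\varphi(gx)$ is a continuous cocycle for this action. Since $S$ is symmetric, $|\Omega(s,x)|\leq\eta$. Let $\mu$ be a $1$--conformal measure, and let $x_\mu\in X$ be its barycentre. By (\ref{conformal}),
\[ gx_\mu=\int(g\star x)\,e^{\Omega(g,x)}\,d\mu(x)=\int x\,d\mu(x)=x_\mu . \qedhere\]
\end{proof}

We can now give a group for which the KMS spectra are completely determined.

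\begin{thm}\label{spectra}
Let $G$ be as in Theorem \ref{main}, and let $H:=((\Z/2)\wr G)\times G$. For $K\subset\R$ the following are equivalent.
\begin{enumerate}
\item $K$ is a closed neighbourhood of\/ $0$.
\item $K=K(\Omega)$ for a continuous cocycle over some action of $H$ on a compact metric space.
\item $K=K(\Omega)$ for a continuous cocycle over some free action of $H$ on a compact metric space.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2). Assume (2), and let $H$ act on the cone of finite positive measures by the left hand side of (\ref{conformal}). Each finite subgroup fixes a probability measure, by averaging. By compactness, so does the locally finite normal subgroup $\bigoplus_G\Z/2$. Let $|\beta|$ be so small that $|\beta\Omega|\leq\eta$ on the generators of both copies of $G$. Corollary \ref{cones}, applied to the cone fixed by $\bigoplus_G\Z/2$ with $\varphi$ the total mass, shows that $H_1:=(\Z/2)\wr G$ fixes a probability measure. Applying it to the second copy of $G$ and the cone fixed by $H_1$, we get $\beta\in K(\Omega)$. This proves (1).

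Now assume (1), say $[-\delta_0,\delta_0]\subset K$ with $\delta_0>0$. Since $H$ is amenable, it suffices to find a suitable family $\cF$ for Fact \ref{realisation}. Let $\iota\in H_1$ be the lamp at the identity. We mark $H_1$ by $\iota$ and the elements $s$ and $s\iota$, for $s\in S$, and we let $N\geq|S|$ be the resulting number of letters. The group $H$ is marked by the generators of its two factors. Using product vectors for one inequality and marginals for the other, we have
\begin{equation}\label{product}
\Delta(f)=\Delta(f_1)+\Delta(f_2),\quad\text{if } f(g_1,g_2)=f_1(g_1)+f_2(g_2).
\end{equation}
Fix a bi--infinite geodesic $(\zeta_n)_{n\in\Z}$ in $G$ with $\zeta_0=1$.

\emph{Step 1: small exponents.} Let $h_1$ and $h_2$ be horofunctions on $H_1$ and $G$, as in Fact \ref{ascent}. Put $F_0(g_1,g_2):=C_0(h_1(g_1)-h_2(g_2))$, where $e^{\delta_0C_0}\geq N$. By Fact \ref{ascent} and (\ref{product}), $\Delta(\beta F_0)\geq1$ for $|\beta|\geq\delta_0$. By Fact \ref{realisation} and the implication already proved, there is $0<\delta<\delta_0$ with $\Delta(\beta F_0)=0$ for $|\beta|\leq\delta$. Fix $C$ with $e^{\delta C/3}\geq4N$.

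\emph{Step 2: selecting the sign.} For $g\in G$ let
\[ \varrho(g):=\sup\ \inf_{n\geq0}\,(|g_n|-n/3), \]
where the supremum is over all infinite paths $(g_n)$ with $g_0=g$ and $g_{n+1}\in Sg_n$. One of the two halves of the geodesic $(\zeta_ng)$ satisfies $|g_n|\geq n$ for all $n\geq0$, since otherwise the geodesic would have a shortcut through $1$. As also $|g_n|\geq|g|-n$, we get $|g_n|\geq(|g|+n)/3$. Hence $|g|/3\leq\varrho(g)\leq|g|$. Moreover,
\[ \varrho(g)=\min\big\{|g|,\ \max_{s\in S}\varrho(sg)-1/3\big\}. \]
This shows that $\varrho$ is $1$--Lipschitz, and that from each point it increases by at least $1/3$ along some edge. For $\beta\geq\delta$ the function $m:=e^{-\beta C\varrho}$ is summable, and $\Delta(-\beta C\varrho,m)=0$. Together with Fact \ref{ascent}, this gives
\begin{equation}\label{sign}
\Delta(-\beta C\varrho)=0\quad\text{and}\quad\Delta(\beta C\varrho)\geq1,\quad\text{for }\beta\geq\delta .
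\end{equation}

\emph{Step 3: selecting one exponent.} Put $\iota_j:=\zeta_j^{-1}\iota\zeta_j$ and
\[ \cT:=\{\zeta_n\omega\mid n\in\Z,\ \omega\in\langle\iota_j\mid j<n\rangle\}\subset H_1,\qquad n(\zeta_n\omega):=n . \]
We call the neighbours $\zeta_{n+1}\omega$ and $\zeta_{n+1}\iota_n\omega$ of $\zeta_n\omega$ its children. Each point of $\cT$ is a child of exactly one point of $\cT$, and the height $n(\cdot)$ is $1$--Lipschitz on $\cT$. Let $\cT_0$ consist of $1$ and its descendants. A path between two points of $\cT$ projects to a path in $G$, which visits $\zeta_j$ whenever the two points differ in the lamp $\iota_j$. A point outside $\cT_0$ has negative height or involves some $\iota_j$ with $j<0$. Therefore
\begin{equation}\label{far}
\dist(x,x')\geq n(x)+|n(x')|,\quad\text{for }x\in\cT_0,\ x'\in\cT\setminus\cT_0 .
\end{equation}
For $\theta\geq\delta$, define
\[ f_\theta(g):=\max_{x\in\cT}\Big(-\frac{\log2}{\theta}\,n(x)-C\dist(g,x)\Big). \]
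Since $(\log2)/\theta\leq C/2$, the maximum is attained, $f_\theta$ is $C$--Lipschitz, and $e^{\theta f_\theta(x)}=2^{-n(x)}$ on $\cT$. We claim that
\begin{equation}\label{single}
\Delta(\theta f_\theta)=0\quad\text{and}\quad\Delta(\beta f_\theta)\geq\tfrac12\big|1-2^{1-\beta/\theta}\big|,\quad\text{for }\beta,\theta\geq\delta .
\end{equation}

For the inequality, we need only consider probability vectors $m$ with $\Delta(\beta f_\theta,m)\leq1$. Outside $\cT$, a step towards a maximising point increases $f_\theta$ by $C$. Hence Fact \ref{ascent} gives $m(\cT)\geq1/2$. Summing the terms of $\Delta(\beta f_\theta,m)$ which lead from a point of $\cT$ to one of its children, we obtain
\[ \Delta(\beta f_\theta,m)\geq\big|m(\cT)-2\cdot2^{-\beta/\theta}m(\cT)\big| , \]
as required.

For the equality we use Patterson's method (\cite{Pa}). Let $f'\leq f_\theta$ be defined like $f_\theta$, with $\cT_0$ in place of $\cT$, and put $m_\eps(g):=e^{\theta f'(g)-\eps|g|}$ for $0<\eps<1$. The set $\cT_0$ has $2^n$ points of height $n$, all of word length $n$. Grouping the elements $g$ according to a maximising point $x\in\cT_0$ and the distance $j=\dist(g,x)$, we get
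\[ \sum_{n\geq0}e^{-\eps n}\leq\|m_\eps\|_1\leq\sum_{n\geq0}e^{-\eps n}\sum_{j\geq0}\big(Ne^{\eps-\theta C}\big)^j<\infty . \]
Let $B:=\{f'<f_\theta\}$. For $g\in B$, let $x\in\cT_0$ and $x'\in\cT\setminus\cT_0$ be maximising points for $f'$ and $f_\theta$. By (\ref{far}), $\dist(g,x')\geq n(x)+|n(x')|-\dist(g,x)$. Inserting this into $f_\theta(g)>f'(g)$ gives $\dist(g,x)\geq n(x)/4$. Hence
\[ m_\eps(B)\leq\sum_{n\geq0}\ \sum_{j\geq n/4}\big(Ne^{-\theta C}\big)^j , \]
which is finite and independent of $\eps$. The terms of $\Delta(\theta f_\theta,m_\eps)$ with $g,sg\notin B$ have sum at most $N(e^\eps-1)\|m_\eps\|_1$. The remaining terms have sum at most a constant times $m_\eps(B)$, as $f_\theta$ and $\log m_\eps$ are Lipschitz, uniformly in $\eps$. Dividing by $\|m_\eps\|_1$ and letting $\eps\to0$, we obtain (\ref{single}).

\emph{Step 4: conclusion.} Put $F_\theta(g_1,g_2):=f_\theta(g_1)-C\varrho(g_2)$ and
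\[ \cF:=\{F_0\}\cup\{F_\theta\mid\theta\geq\delta,\ \theta\in K\}\cup\{-F_\theta\mid\theta\geq\delta,\ -\theta\in K\}. \]
This family is uniformly Lipschitz. If $\beta\in K$, then $\Delta(\beta F)=0$ for some $F\in\cF$, by Step 1 or by (\ref{product}), (\ref{sign}) and (\ref{single}). Let $\beta\notin K$, where by symmetry we may assume $\beta>\delta_0$. Then $\Delta(\beta F_0)\geq1$, and $\Delta(-\beta F_\theta)\geq1$ by (\ref{sign}). Since $K$ is closed, (\ref{single}) bounds $\Delta(\beta F_\theta)$ away from $0$, uniformly in $\theta\in K\cap[\delta,\infty)$. Now Fact \ref{realisation} gives (3).
\end{proof}

\noindent{\bf Remarks.}

(1) The property in Theorem \ref{main} passes to quotients. By the end of its proof, every infinite quotient of $G$ has exponential growth. In particular, $G$ has no infinite virtually abelian quotient, although its weighted F{\o}lner sets were found in the virtually abelian groups $Q_R$.

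(2) Corollary \ref{cones} yields a gap for positive eigenfunctions of the simple random walk on $G$. Suppose that $w>0$ satisfies $|S|^{-1}\sum_sw(sg)=\lambda w(g)$ and $w(sg)\leq e^\eta w(g)$, for all $g\in G$ and $s\in S$. For fixed $\lambda$, these functions form, together with $0$, a cone which is invariant under right translations, and the corollary applies with $\varphi(w)=w(1)$. A fixed vector is constant, so $\lambda=1$. On $\Z$, by contrast, there are positive eigenfunctions with $\lambda>1$ and arbitrarily small logarithmic slope.

(3) Theorem \ref{main} applies to all actions, and so in particular to minimal ones. The actions constructed in Theorem \ref{spectra} are free, but we do not claim that they can be chosen minimal. We also do not know what happens in Theorem \ref{main} at the value $\eta=\log(2d-1)$.

\section{Appendix}

Here we prove the rearrangement inequality (\ref{bessel}). The underlying idea is familiar from Gaussian embeddings of Hilbert space into rearrangement invariant spaces: all unit linear combinations of independent standard Gaussian variables have the same distribution. Thus, if $v$ has independent Gaussian entries, a unit combination of translates of $v$ is majorised by a fixed multiple of $v$. What matters in Section 3 is that this multiple does not depend on the number of translates.

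\begin{prop}\label{gauss}
There is an absolute constant $K$ such that for each $N\in\N$ the following holds for all sufficiently large finite groups $P$. Let $1\in J\subset P$ with $|J|\leq N$, and let $P$ act on $W:=P\sqcup\{*\}$ by left multiplication, fixing $*$. Then there is $v:W\to\Z$, vanishing on $J\cup\{*\}$, whose values have sum $0$ and greatest common divisor $1$, such that
\[ \sum_{x\in J}\langle u,xv\rangle^2\leq K^2\max_{\omega\in\Alt(W)}\langle u,\omega v\rangle^2,\quad\text{for all }u\in\R^W. \]
\end{prop}

\begin{proof}
Put $n:=|W|$. For $z\in\R^W$, let $T_k(z)$ be the sum of the $k$ largest entries of $z$. Let $\mathcal N$ be a $\frac12$--net in the unit sphere of $\R^J$, with $|\mathcal N|\leq5^N$. For $a\in\mathcal N$, write $z^a:=\sum_{x\in J}a_x\,xz$.

Let $\xi\in\R^W$ have independent standard Gaussian entries on $P\setminus J$, and let it vanish elsewhere. Let $\bar\xi$ be the mean of $\xi$ over $P\setminus J$, and put $v:=\xi-\bar\xi\,\1_{P\setminus J}$. Each of the following estimates holds with probability tending to $1$ as $n\to\infty$, for fixed $N$. To begin with, $\sqrt N|\bar\xi|\leq1/2$, so that $\|v-\xi\|_\infty\leq1/2$ and $\|v^a-\xi^a\|_\infty\leq1/2$.

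Each entry of $\xi^a$ is a centred Gaussian variable of variance at most $1$, and it is correlated with at most $N^2$ entries. The variable $\exp(\xi^a(w)^2/8)$ has mean less than $6/5$ and second moment at most $\sqrt2$. By Chebyshev's inequality, $\sum_w\exp(\xi^a(w)^2/8)\leq2n$ for all $a\in\mathcal N$. Jensen's inequality gives $T_k(\pm\xi^a)\leq k\sqrt{8\log(2n/k)}$, and hence
\begin{equation}\label{upper}
T_k(\pm v^a)\leq4k\sqrt{\log(2n/k)},\quad\text{for }1\leq k\leq n/2,\ a\in\mathcal N .
\end{equation}

A standard Gaussian variable exceeds $y\geq0$ with probability at least $e^{-y^2}/7$. Let $1\leq k\leq k_0:=\lfloor n/256\rfloor$ and $y_k:=(\frac12\log(n/k))^{1/2}$. For large $n$, the number of entries of $\xi$ exceeding $y_k$ is binomial with mean at least $\sqrt{kn}/8\geq2k$. By Chernoff's inequality, it is less than $k$ with probability at most $\exp(-\sqrt n/64)$. The same holds for $-\xi$. A union bound and $y_k\geq1$ then give
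\begin{equation}\label{lower}
T_k(\pm v)\geq k\,(y_k-\tfrac12)\geq\tfrac14k\sqrt{\log(2n/k)},\quad\text{for }1\leq k\leq k_0 .
\end{equation}
The function $k\mapsto T_k(\pm v)$ is concave and vanishes at $n$. Hence $T_k(\pm v)\geq\frac12T_{k_0}(\pm v)\geq k_0/8$ for $k_0\leq k\leq n/2$. Also, $T_k(z)=T_{n-k}(-z)$ whenever the entries of $z$ have sum $0$. Combining this with (\ref{upper}) and (\ref{lower}), we find an absolute constant $K_0$ and a realisation of $v$ with
\begin{equation}\label{major}
T_k(v^a)<K_0\,T_k(v),\quad\text{for }1\leq k\leq n-1,\ a\in\mathcal N .
\end{equation}
These finitely many conditions are open and positively homogeneous in $v$. Approximating $v$ by a rational vector of sum $0$ supported in $P\setminus J$, and rescaling, we may assume that its entries are integers with greatest common divisor $1$.

Let $u\in\R^W$, and number $W$ so that $u_1\geq\cdots\geq u_n$. Summation by parts and (\ref{major}) give
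\[ \langle u,v^a\rangle\leq\sum_{k<n}(u_k-u_{k+1})T_k(v^a)\leq K_0\sum_{k<n}(u_k-u_{k+1})T_k(v)=K_0\langle u,\omega v\rangle , \]
where $\omega$ arranges $v$ in decreasing order. Since $v(1)=v(*)$, we can take $\omega$ to be even. Finally, by the choice of $\mathcal N$,
\[ \Big(\sum_{x\in J}\langle u,xv\rangle^2\Big)^{1/2}\leq2\max_{a\in\mathcal N}\langle u,v^a\rangle , \]
and the assertion follows with $K=2K_0$.
\end{proof}

\end{document}
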